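\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}

\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Aa}{\mathrm{A}}
\newcommand{\Bb}{\mathrm{B}}
\newcommand{\Dd}{\mathrm{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{A Short Proof of the $q$-Independence of the Jimbo-Drinfeld Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a compact connected semi-simple Lie group. Giselsson proved that the
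$C^*$-algebras $C(\G)_q$, $0<q<1$, are mutually isomorphic, equivariantly for the right
action of the maximal torus. We give a short proof of his theorem in its full form, with
spatial isomorphisms that depend continuously on $q$. The algebra is built by a sequence of
pullbacks indexed by the Weyl group, and the isomorphisms are extended across these pullbacks
one at a time. The same argument applies to the quotient of $\G$ by any closed Poisson-Lie
subgroup.
\end{abstract}

\section{Introduction}

The quantum groups of Drinfeld and Jimbo~\cite{dr,jimbo} attach to a compact semi-simple Lie
group $\G$ a family of Hopf $*$-algebras $\mathbb{C}[\G]_q$, $0<q<1$, with $C^*$-completions
$C(\G)_q$. Soibelman found that the irreducible representations of $C(\G)_q$ are labelled by
a set that does not involve $q$, namely the product $W\times\T$ of the Weyl group and the
maximal torus (see~\cite{ks}). Neshveyev and Tuset~\cite{nt} later obtained a composition
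series and determined the topology of the spectrum. That the $C^*$-algebra itself does not
depend on $q$ was shown by Woronowicz~\cite{wz} for $\SU_2$, by Nagy~\cite{nagy} for $\SU_3$,
and by Giselsson~\cite{gis} for every $\G$. For $\SU_3$ there is now a second proof, through
higher-rank graphs~\cite{gis2}, but to our knowledge~\cite{gis} contains the only proof of
the general case. In this paper we give a much shorter proof of the main theorem
of~\cite{gis}, with all of its assertions. The argument also gives the $q$-independence of
the quantum homogeneous spaces of~\cite{nt}. Some families of these were treated by
Saurabh~\cite{sau,sau2}, who likewise applies extension theory along a chain of quotients.

The rest of this section explains the argument and derives the lifting lemma that it needs.
Section~2 fixes notation and states Soibelman's theorem. In Section~3 we write $C(\G)_q$ as
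an iterated pullback. The main theorem is stated and proved in Section~4.

\subsection{Outline of the Proof}

Let $\pi^q_{w,t}$, $(w,t)\in W\times\T$, be the irreducible representations of $C(\G)_q$.
They act on Hilbert spaces $\Hh_w$ that depend on neither $t$ nor $q$. We keep the basic
strategy of Nagy and Giselsson. Modulo compact operators, $\pi^q_{w,t}$ only sees shorter
elements of $W$, where an isomorphism is available by induction, and a continuous family of
isomorphisms can be lifted from the Calkin algebra.

What we change is the object of the induction. In~\cite{gis} it is the image of a single
irreducible representation. Modulo compact operators, this image is a subalgebra of a product
of algebras belonging to shorter elements, and the main work is to prove that the product of
the isomorphisms already constructed respects this subalgebra. That takes a second, descending
induction through products indexed by chains in the Bruhat order, which is then repeated to
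include the torus variable.

We instead list $W=\{w_1,\dots,w_N\}$ by increasing length and use the image $\Aa_k^q$ of
$C(\G)_q$ under \emph{all} the representations $\pi^q_{w_j,t}$, $j\leq k$, $t\in\T$, together.
Then $\Aa_k^q$ is determined, through the formula~\eqref{pullback}, by $\Aa_{k-1}^q$, its
torus action, and one $*$-homomorphism $\beta^q$ from $\Aa^q_{k-1}$ to the Calkin algebra.
The algebra to be lifted is now a \emph{quotient} of the previous one. So the only
compatibility to check is that the previous isomorphisms respect $\ker\beta^q$. This is
automatic: the kernel is defined by vanishing on a subset of $W\times\T$ that is independent
of $q$, and the isomorphisms are pointwise unitary conjugations.

The descending inductions therefore disappear. We also do not need to know what the subset is,
so we can dispense with the description of the topology of the spectrum, with extremal matrix
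coefficients, and with the representation theory of quantum flag manifolds. Beyond standard
facts on finite-dimensional modules, Soibelman's theorem is our only input from quantum groups
for the main theorem. No result of~\cite{gis} is used.

\subsection{A Lifting Result}

Let $\Hh$ be a separable infinite-dimensional Hilbert space, $\K$ the compact operators on it
and $p:\BB(\Hh)\to\QQ(\Hh)=\BB(\Hh)/\K$ the quotient map. The lemma below is in substance due
to Nagy~\cite[Lemma~2]{nagy}, and a version of it is also the analytic tool of~\cite{gis}. We
claim no novelty for it, but we include its derivation from two classical theorems on
extensions.

Let $I$ be a compact interval and $J=C(I,\K)$. The multiplier algebra $M(J)$ consists of the
bounded $*$-strongly continuous functions $I\to\BB(\Hh)$. An \emph{extension} of a
$C^*$-algebra $\Aa$ is a $*$-homomorphism $\phi:\Aa\to M(J)/J$. It can be evaluated at a point
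of $I$, giving a map $\Aa\to\QQ(\Hh)$. It is \emph{trivial} if it lifts to a $*$-homomorphism
$\Aa\to M(J)$. We write $\phi\sim\psi$ if $\phi$ and $\psi$ are conjugate by a unitary from
$M(J)$, and we form direct sums using $\Hh\oplus\Hh\cong\Hh$. For separable nuclear $\Aa$ the
following hold.
\begin{itemize}
\item[(H)] \emph{Homotopy invariance} (Kasparov~\cite{kas}; see also~\cite{bl}). If $\phi$ and
$\psi$ agree at one point of $I$, then $\phi\oplus\nu\sim\psi\oplus\nu'$ for some trivial
$\nu,\nu'$. This is because $\mathrm{Ext}(\Aa,\cdot)=KK^1(\Aa,\cdot)$ and evaluation $J\to\K$
is a homotopy equivalence.
\item[(A)] \emph{Absorption} (Pimsner-Popa-Voiculescu~\cite{ppv}; see also~\cite{ek}). Let
$\Aa^+$ be $\Aa$ with a new unit adjoined. If the unital map $\Aa^+\to M(J)/J$ induced by
$\phi$ is injective at every point of $I$, then $\phi\oplus\nu\sim\phi$ for every trivial
$\nu$.
\end{itemize}

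\begin{lem}\label{lift}
Let $\Aa$ be a separable unital $C^*$-algebra of type $\mathrm I$ and let
$\phi_q:\Aa\to\QQ(\Hh)$, $q\in(0,1)$, be a point-norm continuous family of unital
$*$-homomorphisms, all with the same kernel. Fix $r\in(0,1)$. Then there are unitaries
$U_q\in\BB(\Hh)$ such that $U_r=1$,
$$
\phi_q=\Ad p(U_q)\circ\phi_r,
$$
and $q\mapsto U_qyU_q^*$ is norm-continuous for every $y\in p^{-1}(\phi_r(\Aa))$.
\end{lem}

\begin{proof}
After dividing by the kernel we may assume that the $\phi_q$ are injective. The algebra is
still of type I, hence nuclear. It suffices to work on a compact interval $I$ with endpoint
$r$, since we can then cover $(0,1)$ by consecutive intervals going outwards from $r$ and
multiply the resulting unitaries.

As $C(I,\QQ(\Hh))=C(I,\BB(\Hh))/J$, the family $(\phi_q)$ is an extension $\phi$. Let $\psi$
be the constant family $\phi_r$. The extensions $\phi\oplus0$ and $\psi\oplus0$ agree at $r$,
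and both satisfy the hypothesis of (A). By (H) and (A), a unitary multiplier $(V_q)_{q\in I}$
on $\Hh\oplus\Hh$ conjugates $\psi\oplus0$ to $\phi\oplus0$. Since $p(V_r)$ commutes with
$\phi_r(\Aa)\oplus0$, we may replace $V_q$ by $V_qV_r^*$ and assume $V_r=1$. If
$p(y)=\phi_r(x)$, then
\begin{equation}\label{contlift}
q\mapsto V_q(y\oplus0)V_q^*\quad\text{is a norm-continuous lift of}\quad
q\mapsto\phi_q(x)\oplus0,
\end{equation}
because it differs from any such lift by a norm-continuous compact-valued function.

It remains to remove the second summand. Let $P=1\oplus0$. By~\eqref{contlift},
$P_q=V_qPV_q^*$ is a norm-continuous path of projections in $P+\K$, with $P_r=P$. For $q$ near
$s$, the unitary part of the invertible operator $P_qP_s+(1-P_q)(1-P_s)\in1+\K$ conjugates
$P_s$ to $P_q$. Subdividing $I$, we get a norm-continuous path of unitaries $Y_q\in1+\K$ with
$Y_r=1$ and $P_q=Y_qPY_q^*$. Then $Y_q^*V_q$ commutes with $P$, and by~\eqref{contlift} its
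restriction $U_q$ to $\Hh\oplus0$ has the required properties.
\end{proof}

\section{Preliminaries}

We use the conventions of~\cite{nt}; see~\cite{ks} for background.

\subsection{The Quantum Groups $\mathrm U_q(\mathfrak g)$ and $\mathbb C[\G]_q$}

We take $\G$ to be simply connected; the other groups are covered by Corollary~\ref{iso}. Let
$\mathfrak g$ be its complexified Lie algebra, $\T$ a maximal torus and
$\alpha_1,\dots,\alpha_n$ the simple roots. The Weyl group $W$ has simple reflections $s_i$
and length function $\ell$. We view weights as characters of $\T$, and the coroot of a root
$\gamma$ as a homomorphism $\gamma^\vee:\mathbb T\to\T$ from the unit circle.

For $q\in(0,1)$, the Hopf $*$-algebra $\mathrm U_q(\mathfrak g)$ has generators
$E_i,F_i,K_i^{\pm1}$. Those with a fixed index $i$ generate a copy of
$\mathrm U_{q_i}(\mathfrak{su}_2)$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$. Each dominant
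integral weight $\lambda$ gives an irreducible finite-dimensional $*$-representation, whose
weight multiplicities do not depend on $q$. For fixed $\lambda$, these representations can be
realized on one Hilbert space $V_\lambda$ so that the generators depend continuously on
$q$~\cite[Lemma~1.1]{nt2}. The projections onto the weight spaces, being the joint spectral
projections of the $K_i$, are then continuous as well.

The Hopf $*$-algebra $(\mathbb C[\G]_q,\Delta_q)$ is spanned by the matrix coefficients
$$
C^{\lambda,q}_{\eta,\xi}:x\in\mathrm U_q(\mathfrak g)\mapsto\langle x\xi,\eta\rangle,
\qquad \xi,\eta\in V_\lambda,
$$
and $C(\G)_q$ is its enveloping $C^*$-algebra, which is separable and unital. For
$*$-homomorphisms $\rho,\rho'$ defined on $C(\G)_q$ we put
$\rho\boxtimes\rho'=(\rho\otimes\rho')\circ\Delta_q$. This product is associative. An element
$t\in\T$ acts on the weight space of weight $\mu$ by the scalar $\mu(t)$, and defines a
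character $\chi_t(C^{\lambda,q}_{\eta,\xi})=\langle t\xi,\eta\rangle$. We have
$\chi_t\boxtimes\chi_{t'}=\chi_{tt'}$, and $\chi_1$ is the counit. The right action of $\T$
on $C(\G)_q$ is $R_t=(\iota\otimes\chi_t)\circ\Delta_q$.

\subsection{Representation Theory of $\mathbb C[\G]_q$}

The $C^*$-algebra $C(\SU_2)_q$ is generated by the coefficients $u_{jk}$ of the
two-dimensional module, which satisfy $u_{22}=u_{11}^*$, $u_{12}=-qu_{21}^*$ and
$\Delta_q(u_{jk})=\sum_lu_{jl}\otimes u_{lk}$. The characters $\chi_z$, $z\in\mathbb T$, are
given by $\chi_z(u_{11})=z$ and $\chi_z(u_{21})=0$. There is a representation $\Pi_q$ on
$\ell^2(\mathbb Z_+)$ with
\begin{equation}\label{su2}
\Pi_q(u_{11})e_k=\sqrt{1-q^{2k}}\,e_{k-1},\qquad \Pi_q(u_{21})e_k=-q^ke_k.
\end{equation}
It takes values in the Toeplitz algebra $\TT$ generated by the shift $Se_k=e_{k+1}$. Let
$\sigma_z$ be the character of $\TT$ with $\sigma_z(S^*)=z$. Then
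$\bigcap_z\ker\sigma_z=\K$ and $\sigma_z\circ\Pi_q=\chi_z$.

Restriction to the $i$-th copy of $\mathrm U_{q_i}(\mathfrak{su}_2)$ gives a $*$-homomorphism
$\varsigma_i^q:C(\G)_q\to C(\SU_2)_{q_i}$ that respects coproducts. We put
$\pi_i^q=\Pi_{q_i}\circ\varsigma_i^q$, so that
\begin{equation}\label{symbol}
\sigma_z\circ\pi_i^q=\chi_z\circ\varsigma_i^q=\chi_{\alpha_i^\vee(z)}.
\end{equation}
For each $w\in W$ fix a reduced word $w=s_{i_1}\cdots s_{i_m}$, and define representations on
$\Hh_w=\ell^2(\mathbb Z_+)^{\otimes m}$ by
$$
\pi_w^q=\pi_{i_1}^q\boxtimes\cdots\boxtimes\pi_{i_m}^q,\qquad
\pi^q_{w,t}=\pi_w^q\boxtimes\chi_t=\pi_w^q\circ R_t.
$$
For $w=e$ this means $\Hh_e=\mathbb C$ and $\pi_e^q=\chi_1$.

\begin{thm}[Soibelman; see {\cite[Theorem~6.2.7]{ks}} and {\cite[Section~2]{nt}}]\label{soib}
Up to unitary equivalence, $\pi_w^q$ does not depend on the reduced word. The representations
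$\pi^q_{w,t}$, $(w,t)\in W\times\T$, are irreducible and pairwise inequivalent, and each
irreducible representation of $C(\G)_q$ is equivalent to one of them.
\end{thm}

We write $\K_w$ for the compact operators on $\Hh_w$, and collect the representations with a
given $w$ into one $*$-homomorphism
$$
\hat\pi_w^q:C(\G)_q\to C(\T,\BB(\Hh_w))=\BB(\Hh_w)\otimes C(\T),\qquad
\hat\pi_w^q(a)(t)=\pi^q_{w,t}(a).
$$

\section{The Structure of $C(\G)_q$ under $*$-Representations}

\subsection{Words in the Weyl Group and the Essential Norm}

In this subsection we often drop $q$ from the notation. Unitary equivalence is denoted by
$\cong$. For two families of $*$-homomorphisms on $C(\G)_q$, we write
$\{\rho_j\}\approx\{\rho'_k\}$ if $\bigcap_j\ker\rho_j=\bigcap_k\ker\rho_k'$, or equivalently
if $\sup_j\|\rho_j(a)\|=\sup_k\|\rho'_k(a)\|$ for all $a$. The minimal tensor norm can be
computed in any pair of faithful representations, so $\approx$ is preserved by
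$\boxtimes$-multiplication on either side. We need two well-known rank one rules.

\begin{lem}\label{rules}
For $i=1,\dots,n$ and $t\in\T$,
$$
\text{\rm(a)}\quad\chi_t\boxtimes\pi_i\cong\pi_i\boxtimes\chi_{s_i(t)},\qquad\qquad
\text{\rm(b)}\quad\pi_i\boxtimes\pi_i\approx
\{\pi_i\boxtimes\chi_{\alpha_i^\vee(z)}\}_{z\in\mathbb T}.
$$
\end{lem}

\begin{proof}
(a) For $\SU_2$, the representations $\chi_z\boxtimes\Pi$ and $\Pi\boxtimes\chi_{\bar z}$ send
$u_{11}$ to $z\Pi(u_{11})$ and $\bar z\Pi(u_{11})$ respectively, and both send $u_{21}$ to
$\bar z\Pi(u_{21})$. So the unitary $e_k\mapsto z^{2k}e_k$ intertwines them. Composing with
$\varsigma_i$ gives (a) for $t=\alpha_i^\vee(z)$. For general $t$, choose $z$ with
$z^2=\alpha_i(t)$. Then $t=t'\alpha_i^\vee(z)$ with $\alpha_i(t')=1$. The element $t'$ is
fixed by $s_i$ and commutes with $E_i,F_i,K_i$ in every module, so
$\chi_{t'}\boxtimes\pi_i=\pi_i\boxtimes\chi_{t'}$, and (a) follows.

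(b) It is enough to show that both $\{\Pi\boxtimes\chi_z\}_z$ and $\Pi\boxtimes\Pi$ are
faithful on $C(\SU_2)_q$, and then to compose with $\varsigma_i$. The family is faithful by
Theorem~\ref{soib}, since the characters factor through $\Pi$. Next,
$(\Pi\boxtimes\Pi)(u_{21})$ does not annihilate $e_0\otimes e_0$, while all characters vanish
on $u_{21}$. Hence some $\Pi\boxtimes\chi_{z_0}$ factors through $\Pi\boxtimes\Pi$. The
operation $\rho\mapsto\chi_z\boxtimes\rho\boxtimes\chi_{\bar z}$ is composition with an
automorphism. By (a), up to equivalence, it fixes $\Pi\boxtimes\Pi$ and takes
$\Pi\boxtimes\chi_{z_0}$ to $\Pi\boxtimes\chi_{z_0\bar z^2}$. So every member of the faithful
family factors through $\Pi\boxtimes\Pi$.
\end{proof}

The next proposition is a weak form of results of Neshveyev and Tuset~\cite[Section~4]{nt},
who describe the relevant subsets of $W\times\T$ explicitly. Their existence is all we need.

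\begin{prop}\label{essential}
For every $w\neq e$ there is a set $Z_w\subseteq\{(v,t)\in W\times\T:\ell(v)<\ell(w)\}$,
independent of $q$, such that
$$
\|p(\pi_w^q(a))\|=\sup_{(v,t)\in Z_w}\|\pi^q_{v,t}(a)\|,\qquad a\in C(\G)_q,\quad q\in(0,1).
$$
\end{prop}

\begin{proof}
Let $w=s_{i_1}\cdots s_{i_m}$ be the chosen reduced word, so that $\pi_w$ takes values in
$\TT^{\otimes m}$. Since $\TT$ is nuclear, the maps that apply $\sigma_z$, $z\in\mathbb T$, to
the $k$-th factor have common kernel $\TT^{\otimes(k-1)}\otimes\K\otimes\TT^{\otimes(m-k)}$.
The intersection of these $m$ ideals equals their product, which is $\K_w$.
By~\eqref{symbol},
\begin{equation}\label{faces}
p\circ\pi_w\approx\{\pi_{i_1}\boxtimes\cdots\boxtimes\pi_{i_{k-1}}\boxtimes
\chi_{\alpha_{i_k}^\vee(z)}\boxtimes\pi_{i_{k+1}}\boxtimes\cdots\boxtimes\pi_{i_m}\}
_{1\leq k\leq m,\ z\in\mathbb T}.
\end{equation}
We have $\pi_{v,t}\boxtimes\chi_{t'}=\pi_{v,tt'}$, and by Lemma~\ref{rules}
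$$
\pi_{v,t}\boxtimes\pi_i\cong\pi_v\boxtimes\pi_i\boxtimes\chi_{s_i(t)}\approx
\begin{cases}
\pi_{vs_i,\,s_i(t)}, & \text{if }\ell(vs_i)>\ell(v),\\
\{\pi_{v,\,\alpha_i^\vee(z)s_i(t)}\}_{z\in\mathbb T}, & \text{if }\ell(vs_i)<\ell(v),
\end{cases}
$$
where the second case uses $\pi_v\cong\pi_{vs_i}\boxtimes\pi_i$. Multiply out each product
in~\eqref{faces} from left to right by these rules, starting from $\pi_{e,1}$, and let $Z_w$
be the set of all labels $(v,t)$ obtained at the end. The rules do not involve $q$. Each
product has $m-1$ factors of the form $\pi_i$, and so $\ell(v)\leq m-1$.
\end{proof}

\subsection{Quotients and Pullbacks}

List the Weyl group as $w_1=e,w_2,\dots,w_N$, with $\ell(w_j)\leq\ell(w_{j+1})$. Put
$$
\Dd_k=\bigoplus_{j\leq k}C(\T,\BB(\Hh_{w_j})),\qquad
\Psi_k^q=\bigoplus_{j\leq k}\hat\pi^q_{w_j},\qquad
\Aa_k^q=\Psi_k^q(C(\G)_q)\subseteq\Dd_k.
$$
The components of $x\in\Dd_k$ are denoted by $x_v$, $v\in\{w_1,\dots,w_k\}$. The torus acts on
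$\Dd_k$ by translations, $(R_tx)_v(t')=x_v(t't)$, and $\Psi_k^q$ is equivariant. By
Theorem~\ref{soib}, $\Psi_N^q$ is an isomorphism of $C(\G)_q$ onto $\Aa_N^q$. At the other
end, $\Aa_1^q=C(\T)$ by the Stone-Weierstrass theorem.

Let $k\geq2$ and $w=w_k$. All elements shorter than $w$ precede it in the list. Therefore
Proposition~\ref{essential} shows that $p\circ\pi_w^q=\beta_k^q\circ\Psi_{k-1}^q$ for a unital
$*$-homomorphism $\beta_k^q:\Aa_{k-1}^q\to\QQ(\Hh_w)$, and that
\begin{equation}\label{norm}
\|\beta_k^q(x)\|=\sup_{(v,t)\in Z_w}\|x_v(t)\|,\qquad x\in\Aa_{k-1}^q.
\end{equation}
The following is a pullback form of the composition series of~\cite[Theorem~3.1]{nt}.

\begin{prop}\label{pull}
The algebras $\Aa_k^q$ are of type $\mathrm I$. For $k\geq2$ and $w=w_k$,
\begin{equation}\label{pullback}
\Aa_k^q=\{(x,f)\in\Aa_{k-1}^q\oplus C(\T,\BB(\Hh_w)):
p(f(t))=\beta_k^q(R_tx)\text{ for all }t\in\T\}.
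\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$, proving also that each irreducible representation of $\Aa_k^q$ is
equivalent to an evaluation $x\mapsto x_{w_j}(t)$ with $j\leq k$. For $\Aa_1^q=C(\T)$ there is
nothing to do.

Let $k\geq 2$. The inclusion $\subseteq$ in~\eqref{pullback} holds because
$\pi^q_{w,t}=\pi_w^q\circ R_t$. In particular, the kernel $\mathcal J$ of the surjection
$\Aa_k^q\to\Aa_{k-1}^q$ is a subalgebra of $C(\T,\K_w)$. By Theorem~\ref{soib}, the
evaluations at the points $(w,t)$ are pairwise inequivalent irreducible representations of
$\Aa_k^q$, and none of them is equivalent to an evaluation with $j<k$. By the induction
hypothesis, none of them vanishes on $\mathcal J$. As $\mathcal J$ is an ideal, their
restrictions to it are still irreducible and pairwise inequivalent. By Kaplansky's
Stone-Weierstrass theorem~\cite[\S11.1]{dix}, a $C^*$-subalgebra of $C(\T,\K_w)$ on which the
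point evaluations are irreducible and pairwise inequivalent is the whole algebra. Thus
$\mathcal J=C(\T,\K_w)$.

Now both sides of~\eqref{pullback} map onto $\Aa_{k-1}^q$ with the same kernel, so they are
equal. Since $\Aa_k^q$ is an extension of $\Aa_{k-1}^q$ by $C(\T,\K_w)$, it is of type I and
has the stated irreducible representations.
\end{proof}

\subsection{Continuity in $q$}

The argument for the next lemma follows the proof of~\cite[Theorem~1.2]{nt2}.

\begin{lem}\label{cont}
If $\xi_q,\eta_q\in V_\lambda$ depend continuously on $q$, then
$q\mapsto\hat\pi_w^q(C^{\lambda,q}_{\eta_q,\xi_q})$ is norm-continuous for every $w$.
Consequently, each $a\in\mathbb C[\G]_s$ belongs to a family $a_q\in\mathbb C[\G]_q$, with
$a_s=a$, for which all the maps $q\mapsto\hat\pi_w^q(a_q)$ are norm-continuous.
\end{lem}

\begin{proof}
Let $X^q\in\BB(V_\lambda)\otimes\mathbb C[\G]_q$ be the matrix of coefficients of
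$V_\lambda$. Then $(\iota\otimes\pi^q_{w,t})(X^q)$ is the product of the matrices
$(\iota\otimes\pi_{i_k}^q)(X^q)$, each acting on its own tensor factor of $\Hh_w$, and of the
operator $t$ on $V_\lambda$. The last factor is continuous in $q$, uniformly in $t$. So it is
enough to consider $(\iota\otimes\pi_i^q)(X^q)$.

The kernel of $E_i$ in a given weight space has constant dimension, and hence has an
orthonormal basis that is continuous in $q$. Apply powers of $F_i$ to these vectors and
normalize the non-zero results. This gives a continuous orthonormal basis of $V_\lambda$ in
which $(\iota\otimes\varsigma_i^q)(X^q)$ is block diagonal. Each block is the matrix of an
irreducible $\mathrm U_{q_i}(\mathfrak{su}_2)$-module in the normalized basis $F_i^j\xi$, with
$\xi$ of highest weight. Realizing the module of dimension $d+1$ inside
$(\mathbb C^2)^{\otimes d}$, we see that the entries of the block are polynomials in the
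$u_{jk}$ with coefficients continuous in $q$. Finally, $\Pi_q(u_{jk})$ is norm-continuous in
$q$ by~\eqref{su2}.
\end{proof}

\section{The Main Result}

To state the theorem in the form given in~\cite{gis}, we need some notation from there. Let
$\Bb_w^q=\pi_w^q(C(\G)_q)$ and $\tau_q=\hat\pi_e^q:C(\G)_q\to C(\T)$. A \emph{$q$-independent
commutative $*$-representation} is a family $\chi^q=\zeta\circ\tau_q$, where
$\zeta:C(\T)\to C(\mathrm X)$ is a fixed $*$-homomorphism. For such a family,
\begin{equation}\label{zeta}
\pi_w^q\boxtimes\chi^q=(\iota\otimes\zeta)\circ\hat\pi_w^q,
\end{equation}
and the image of this map is denoted by $\Bb^q_{w,\chi}$.

Write $v\lhd w$ if $\ell(w)=\ell(v)+1$ and $w=vs_\gamma$ for the reflection $s_\gamma$ in a
positive root $\gamma$. In this case let $\chi_v^w$ be $\tau_q$ followed by restriction to the
circle $\gamma^\vee(\mathbb T)$. By the strong exchange property, a reduced word for $v$ is
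obtained by deleting one letter $s_{i_k}$ from $w=s_{i_1}\cdots s_{i_m}$, and then
$\gamma=s_{i_m}\cdots s_{i_{k+1}}(\alpha_{i_k})$. By Lemma~\ref{rules}(a), the member
of~\eqref{faces} with index $(k,z)$ is equivalent to $\pi^q_{v,\gamma^\vee(z)}$. Hence
$$
\partial_w^q:\Bb_w^q\to\prod_{v\lhd w}\Bb^q_{v,\chi_v^w},\qquad
\pi_w^q(a)\mapsto\big((\pi_v^q\boxtimes\chi_v^w)(a)\big)_{v\lhd w},
$$
is a well-defined $*$-homomorphism that vanishes on $\K_w$. It is the map called
$\eta_w^q\circ p_w$ in~\cite{gis}.

\begin{thm}\label{main}
There are $*$-isomorphisms $\Theta^{s,q}:C(\G)_q\to C(\G)_s$ and inner $*$-automorphisms
$\Gamma_w^{s,q}$ of $\BB(\Hh_w)$, for $q,s\in(0,1)$ and $w\in W$, such that
\begin{equation}\label{intertwine}
\pi^s_{w,t}\circ\Theta^{s,q}=\Gamma_w^{s,q}\circ\pi^q_{w,t},\qquad(w,t)\in W\times\T,
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] $\Gamma_w^{s,q}(\Bb_w^q)=\Bb_w^s$ and $\Gamma_w^{s,q}(\K_w)=\K_w$. We have
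$\Gamma_w^{q,q}=\id$ and $\Gamma_w^{s,s'}\circ\Gamma_w^{s',q}=\Gamma_w^{s,q}$ for all
$q,s,s'$. For fixed $q$ and $y\in\Bb_w^q$, the map $s\mapsto\Gamma_w^{s,q}(y)$ is
norm-continuous. The following diagram commutes:
$$
\xymatrix@C=8pc@R=2.5pc{
\Bb_w^q\ar[r]^{\Gamma_w^{s,q}}\ar[d]_{\partial_w^q} & \Bb_w^s\ar[d]^{\partial_w^s}\\
\prod_{v\lhd w}\Bb^q_{v,\chi_v^w}\ar[r]_{\prod_{v\lhd w}(\Gamma_v^{s,q}\otimes\iota)} &
\prod_{v\lhd w}\Bb^s_{v,\chi_v^w}
}
$$
\item[(ii)] For every $q$-independent commutative $*$-representation $\chi$, the map
$\Gamma_w^{s,q}\otimes\iota$ takes $\Bb^q_{w,\chi}$ isomorphically onto $\Bb^s_{w,\chi}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $r\in(0,1)$. By induction on $k$ we choose unitaries $U^q_{w_k}\in\BB(\Hh_{w_k})$,
$q\in(0,1)$, with $U^r_{w_k}=1$, so that the automorphisms $\Theta_k^q$ of $\Dd_k$ given by
$$
\Theta_k^q(x)_v(t)=U_v^q\,x_v(t)\,(U_v^q)^*
$$
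satisfy
\begin{equation}\label{hyp}
\Theta_k^q(\Aa_k^r)=\Aa_k^q,\qquad
q\mapsto\Theta_k^q(x)\text{ is norm-continuous for all }x\in\Aa_k^r.
\end{equation}
Whatever the unitaries are, $\Theta_k^q$ commutes with the translations $R_t$. For $k=1$ we
take $U_e^q=1$.

Let $k\geq2$ and $w=w_k$, assume~\eqref{hyp} for $k-1$, and consider
$$
\phi_q=\beta_k^q\circ\Theta_{k-1}^q:\Aa_{k-1}^r\to\QQ(\Hh_w).
$$
By~\eqref{norm}, $\|\phi_q(x)\|=\sup_{(v,t)\in Z_w}\|x_v(t)\|$. So all the $\phi_q$ have the
same kernel.

To see that they are point-norm continuous, fix $x\in\Aa_{k-1}^r$, $s\in(0,1)$ and
$\varepsilon>0$. Since $\mathbb C[\G]_s$ is dense, there is a family $a_q$ as in
Lemma~\ref{cont} such that $\|\Theta_{k-1}^q(x)-\Psi_{k-1}^q(a_q)\|<\varepsilon$ for $q=s$.
Both terms are continuous, so the inequality holds for all $q$ near $s$. Applying $\beta_k^q$
gives $\|\phi_q(x)-p(\pi_w^q(a_q))\|<\varepsilon$ for these $q$. As $\pi_w^q(a_q)$ is
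continuous, $\limsup_{q\to s}\|\phi_q(x)-\phi_s(x)\|\leq2\varepsilon$.

Let $U_w^q$ be the unitaries that Lemma~\ref{lift} provides for the family $\phi_q$. For
$x\in\Aa_{k-1}^r$, $f\in C(\T,\BB(\Hh_w))$ and $t\in\T$, we have
$\phi_q(R_tx)=\beta_k^q(R_t\Theta_{k-1}^q(x))$, and therefore
$$
p(f(t))=\beta_k^r(R_tx)\quad\Longleftrightarrow\quad
p\big(U_w^qf(t)(U_w^q)^*\big)=\beta_k^q\big(R_t\Theta_{k-1}^q(x)\big).
$$
By~\eqref{pullback}, this says that $\Theta_k^q(\Aa_k^r)=\Aa_k^q$. If $(x,f)\in\Aa_k^r$, then
$q\mapsto U_w^qf(t)(U_w^q)^*$ is norm-continuous for each $t$ by Lemma~\ref{lift}. The
continuity is uniform in $t$, since $f(\T)$ is compact and conjugations are isometric. This
proves~\eqref{hyp} for $k$ and completes the induction.

Now put
$$
\Gamma_w^{s,q}=\Ad\big(U_w^s(U_w^q)^*\big),\qquad
\Theta^{s,q}=(\Psi_N^s)^{-1}\circ\Theta_N^s\circ(\Theta_N^q)^{-1}\circ\Psi_N^q.
$$
Then~\eqref{intertwine} and the composition rules hold by definition, and inner automorphisms
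preserve $\K_w$. Taking $t=1$ in~\eqref{intertwine} gives $\Gamma_w^{s,q}(\Bb_w^q)=\Bb_w^s$.
Any $y\in\Bb_w^q$ equals $\Theta_N^q(x)_w(1)$ for some $x\in\Aa_N^r$, and then
$\Gamma_w^{s,q}(y)=\Theta_N^s(x)_w(1)$ is continuous in $s$ by~\eqref{hyp}. Finally,
\eqref{zeta} and~\eqref{intertwine} give
$$
(\pi_w^s\boxtimes\chi^s)\circ\Theta^{s,q}
=(\Gamma_w^{s,q}\otimes\iota)\circ(\pi_w^q\boxtimes\chi^q).
$$
This proves (ii). Applied to the pairs $(v,\chi_v^w)$, it also shows that both paths around
the diagram send $\pi_w^q(a)$ to
$\big((\pi_v^s\boxtimes\chi_v^w)(\Theta^{s,q}(a))\big)_{v\lhd w}$.
\end{proof}

\begin{cor}\label{iso}
For every compact connected semi-simple Lie group $\G$ and all $q,s\in(0,1)$, there is a
$*$-isomorphism $C(\G)_q\to C(\G)_s$ that intertwines the right actions of the maximal torus.
\end{cor}

\begin{proof}
For simply connected $\G$, the map $\Theta^{s,q}$ is a composition of equivariant
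isomorphisms. Any other group has the form $\G/\mathrm Z$, with $\G$ simply connected and
$\mathrm Z\subseteq\T$ central. Its quantized function algebra is the subalgebra of $C(\G)_q$
fixed by all $R_t$, $t\in\mathrm Z$, and $\Theta^{s,q}$ restricts to these subalgebras.
\end{proof}

We end with homogeneous spaces. Let $\G$ again be simply connected.
By~\cite[Proposition~1.1]{nt}, a closed Poisson-Lie subgroup $\mathrm K\subseteq\G$ is
determined by a set $\Sigma\subseteq\{1,\dots,n\}$ and a subgroup $L$ of the lattice spanned
by the fundamental weights with index outside $\Sigma$. Let $\T_L\subseteq\T$ be the
annihilator of $L$. Call $\xi\in V_\lambda$ \emph{invariant} if it is fixed by $\T_L$ and
killed by $E_i,F_i$ for $i\in\Sigma$. The $C^*$-algebra $C(\G/\mathrm K)_q\subseteq C(\G)_q$ is
the closed span of the $C^{\lambda,q}_{\eta,\xi}$ with $\xi$ invariant, and $R$ induces an
action of $\T/\T_L$ on it.

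\begin{cor}
The $C^*$-algebras $C(\G/\mathrm K)_q$, $q\in(0,1)$, are $\T/\T_L$-equivariantly isomorphic.
\end{cor}

\begin{proof}
For $v\in W$, let $v'$ be the shortest element of the coset $v\langle s_i:i\in\Sigma\rangle$,
and let $W^\Sigma=\{v':v\in W\}$. By~\cite[Theorem~2.2]{nt} and its proof, the restrictions of
the $\pi^q_{w,t}$, $(w,t)\in W^\Sigma\times\T/\T_L$, form a complete list of pairwise
inequivalent irreducible representations of $C(\G/\mathrm K)_q$, and the restriction of any
$\pi^q_{v,t}$ is equivalent to a multiple of that of $\pi^q_{v',t}$. So
Proposition~\ref{essential} holds for this algebra, with $Z_w$ replaced by
$\{(v',t\T_L):(v,t)\in Z_w\}$.

The invariant vectors in $V_\lambda$ form the kernel of a linear map that is continuous in
$q$. The dimension of this kernel is a sum of branching multiplicities. These are determined
by the weight multiplicities, so the dimension is constant. Hence each invariant vector lies
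on a continuous family of invariant vectors, and Lemma~\ref{cont} provides continuous families
in $C(\G/\mathrm K)_q$ through a dense set of elements. Proposition~\ref{pull} and the
induction~\eqref{hyp} used no other properties of $C(\G)_q$, and they apply with $W^\Sigma$
and $\T/\T_L$ in place of $W$ and $\T$.
\end{proof}

\end{document}
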